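\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title[Sets in $\R^d$ with DC distance function]{Sets in $\R^d$ with DC distance function: a characterization, a counterexample and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

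\begin{abstract}
Pokorn\'y and Zaj\'i\v cek characterized the closed planar sets whose distance function is DC (a difference of convex functions). We extend their characterization to all closed sets in $\R^d$ with at most one-dimensional boundary, and we show that this range is optimal: the distance function from the graph of a $C^1$ smooth DC function on $\R^2$ need not be DC. This answers in the negative a question of Fu, Pokorn\'y and Rataj on WDC sets. We also prove that, for $d\geq3$, a homeomorphism between domains of $\R^d$ preserves the sets with DC distance function if and only if it is a M\"obius transformation.
\end{abstract}

\maketitle

\section{Introduction}

Let $d_M\coloneqq\dist(\cdot,M)$ be the distance function from a nonempty closed set $M\subset\R^d$. Its square is always DC, that is, a difference of two convex functions. Whether $d_M$ itself is DC depends on the geometry of $M$. This question comes from the theory of WDC sets, a wide class of sets with curvature measures introduced in \cite{PR}. We use the notation of \cite{PZ1}.

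\begin{definition}
The class $\D_d$ consists of the empty set and of the nonempty closed sets $M\subset\R^d$ for which $d_M$ is DC on $\R^d$.
\end{definition}

Pokorn\'y and Zaj\'i\v cek proved that $\D_2$ contains the graphs of DC functions \cite{PZ1} and all planar WDC sets \cite{PZ2}. In \cite[Theorem 4.11]{PZ3} they characterized $\D_2$ by means of so-called (s)-sets, and they deduced that $\D_2$ is stable under bilipschitz DC mappings \cite[Theorem 5.11]{PZ3}. For $d\geq3$ it is known that $\D_d$ contains sets with positive reach, their boundaries, and graphs of semiconcave functions \cite[Section 4]{PZ1}. The following questions were left open for $d\geq 3$.
\begin{itemize}
\item[(Q1)] Does the graph of each DC function on $\R^{d-1}$ belong to $\D_d$? (See \cite{PZ1,PZ3}.)
\item[(Q2)] Does each WDC set belong to $\D_d$? (This is a part of \cite[Question 2, p.~829]{FPR}; see also \cite{PZ2,PZ3}.)
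\item[(Q3)] Is $\D_d$ stable under bilipschitz bijections which are DC, or at least under those which are $C^2$ smooth? (See \cite{PZ3}.)
\end{itemize}

In this article we determine how far the planar theory extends. The first result (Theorem \ref{T:char}) says that the characterization by (s)-sets holds in every $\R^d$ for all closed sets $M$ with
\begin{equation}\label{dim1}
\dim\partial M\leq1,
\end{equation}
where $\dim$ is the topological dimension. Every closed planar set satisfies \eqref{dim1}. The theorem also gives a second equivalent condition: locally, some DC function vanishes on $M$ and majorizes $d_M$. In particular, DC curves in $\R^d$ belong to $\D_d$.

The bound in \eqref{dim1} cannot be raised. In Theorem \ref{T:counter} we construct a DC function $g$ on $\R^2$ such that
\[
(d_{\graph g})^p\ \text{ is not DC for any }\ 0<p<2 .
\]
The gradient of $g$ can have any prescribed modulus of continuity weaker than the Lipschitz one. Both the range of $p$ and the smoothness are optimal. So (Q1) and (Q2) have negative answers for all $d\geq3$.

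The answer to (Q3) is negative already for linear bijections, and we find all homeomorphisms with the stability property. By Theorem \ref{T:rigid}, for $d\geq3$,
\[
\text{a homeomorphism between domains preserves $\D_d$ if and only if it is M\"obius.}
\]
No smoothness is assumed here. We do not obtain a description of the $\D_d$ sets with $\dim\partial M\geq2$. Theorem \ref{T:rigid} shows that no such description can be affinely invariant.

The characterization is proved in Sections \ref{S:suff} and \ref{S:char}, the counterexample is built in Section \ref{S:counter}, and images are treated in Section \ref{S:images}. The polygonal approximation in Section \ref{S:suff} follows \cite{PZ1,PZ3}. The new difficulty there is that the distance from a line is not piecewise affine when $d\geq3$. The covering by DC curves in Lemma \ref{L:cone} is in the spirit of \cite{Za} and \cite[Section 5]{PRZ}. The proof of absolute continuity in Theorem \ref{T:rigid} adapts a classical argument of Gehring (cf.\ \cite[\S31]{Va}).

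\section{Preliminaries}

\subsection{Basic notation}
Closed and open balls are written $B(x,r)$ and $U(x,r)$, and $e_1,\dots,e_d$ is the standard basis. The symbols $\cL^d$, $\cH^1$ and $\Tan(A,a)$ stand for the Lebesgue measure, the length measure and the tangent cone. The orthogonal projection onto a subspace $W$ is $P_W$. We write $f'(x,v)$ for the one-sided directional derivative and $D^2f(x)(v)$ for the Hessian quadratic form. Exterior products carry the Euclidean norm, so $|a\wedge\xi|\leq|a||\xi|$ for each vector $a$ and multivector $\xi$.

\subsection{DC functions}
A mapping is DC if its components are DC. A mapping on a compact interval is DCR if it has a DC extension to $\R$. For the following facts see \cite{Ha}, \cite{VZ} and \cite[Section 2]{PZ3}.

\begin{lem}\label{L:dc}
\begin{enumerate}
\item Linear combinations, maxima and minima of two DC functions are DC. Smooth mappings are locally DC. A locally DC mapping is locally Lipschitz, and it is DC if its domain is open and convex.
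\item Compositions of locally DC mappings are locally DC. So is the inverse of a locally bilipschitz, locally DC bijection between open subsets of $\R^d$.
\item A continuous mapping on an open convex set, which at each point agrees with one of finitely many given DC mappings, is DC. The same holds for DCR mappings.
\item If $f$ is DCR on $[0,r]$, then $f'_+(0)$ exists. If $f'_+(0)=0$, then the Lipschitz constant of $f$ on $[0,\rho]$ tends to $0$ as $\rho\to0$.
\item A Lipschitz mapping on $[0,r]$ whose derivative has bounded variation is DCR.
\end{enumerate}
\end{lem}

The next lemma is \cite[Lemmas 2.3 and 2.10]{PZ3}, applied to each component. It goes back to the proof of \cite[Lemma 4.8]{VZ}.

\begin{lem}\label{L:mix}
For DC mappings $f_1,\dots,f_k\colon\R\to\R^m$ there is a convex function $\vf$ on $\R$ such that
\[
|h(t+\delta)-2h(t)+h(t-\delta)|\leq\vf(t+\delta)-2\vf(t)+\vf(t-\delta),\quad t\in\R,\ \delta>0,
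\]
for every continuous $h$ on $\R$ whose graph lies in $\bigcup_i\graph f_i$.
\end{lem}

The subdifferential $\partial g$ of a convex function $g$ on $\R^d$ is upper semicontinuous. By \cite[Theorem 24.6]{Ro}, for each unit vector $v$ we also have
\begin{equation}\label{rock}
\sup_{\xi\in\partial g(x)}|\langle\xi,v\rangle-g'(0,v)|\to0\quad\text{as }x\to0\text{ and }x/|x|\to v.
\end{equation}

\subsection{Known facts about $\D_d$}
The function $d_M$ is locally semiconcave on $\R^d\setminus M$ (see \cite[Proposition 2.2.2]{CS}). Hence $M\in\D_d$ as soon as $d_M$ is DC near each point of $\partial M$. If two closed sets contain $z$ and agree on $U(z,\rho)$, their distance functions agree on $U(z,\rho/2)$. So membership in $\D_d$ is a local property.

The class $\D_d$ contains all closed convex sets and is stable under similarities and finite unions (cf.\ \cite[Section 2]{PZ3}). Since $d_{A\times B}(x,y)=|(d_A(x),d_B(y))|$, Lemma \ref{L:dc}(ii) shows that $A\times B\in\D_{k+l}$ whenever $A\in\D_k$ and $B\in\D_l$.

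\section{The distance function from an (s)-set is DC}\label{S:suff}

In this section and the next one, $d\geq2$ and points of $\R^d$ are written as $(t,y)\in\R\times\R^{d-1}$. For $d=2$ the following is \cite[Definition 3.1]{PZ3}.

\begin{definition}
A nonempty closed set $S\subset\R^d$ is an \emph{(s)-set} if there are $r>0$, DCR mappings $f_1,\dots,f_k\colon[0,r]\to\R^{d-1}$ with $f_i(0)=(f_i)'_+(0)=0$, and a family $H$ of continuous mappings $[0,r]\to\R^{d-1}$ such that
\[
S=\bigcup_{h\in H}\graph h\subset\bigcup_{i=1}^k\graph f_i .
\]
\end{definition}

If $N$ is an affine mapping with linear part $N_0$ and $N(x)\neq0$, then
\begin{equation}\label{hessnorm}
D^2|N|(x)(v)=\frac{|N(x)\wedge N_0v|^2}{|N(x)|^3}.
\end{equation}
For $q,a,b\in\R^d$ put
\[
\psi_{q,a,b}(x)\coloneqq|b-a|\int_0^1|\langle x-q,(1-s)a+sb\rangle|\,ds .
\]
This function is convex and Lipschitz with constant $|b-a|\max(|a|,|b|)$. It is smooth wherever $\langle x-q,a\rangle\langle x-q,b\rangle\neq0$.

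\begin{lem}\label{L:hess}
Let $\rho\coloneqq|x-q|>0$, $c\perp x-q$, $|c|\geq1$ and $v\in\R^d$. Put $E\coloneqq|c\wedge(x-q)\wedge v|^2/\rho^3$.
\begin{enumerate}
\item The distance function $u$ from the line $q+\R c$ satisfies $D^2u(x)(v)\leq E$.
\item If $c$ lies on the segment $[a,b]$ and $\langle x-q,a\rangle>0>\langle x-q,b\rangle$, then $u\coloneqq|\cdot-q|$ satisfies $D^2u(x)(v)\leq E+D^2\psi_{q,a,b}(x)(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{hessnorm}, $D^2u(x)(v)$ equals $E/|c|^2$ in case (i) and $(E+\langle c,v\rangle^2/\rho)/|c|^2$ in case (ii). In the latter case put $\alpha=\langle x-q,a\rangle$ and $\beta=\langle x-q,b\rangle$. Then
\[
\psi_{q,a,b}(x)=|b-a|\,\frac{\alpha^2+\beta^2}{2(\alpha-\beta)},\qquad c=\frac{\alpha b-\beta a}{\alpha-\beta}.
\]
Differentiation gives $D^2\psi_{q,a,b}(x)(v)=2|b-a|\langle c,v\rangle^2/(\alpha-\beta)$. It remains to note that $\alpha-\beta\leq\rho|b-a|$.
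\end{proof}

\begin{prop}\label{P:sset}
Each (s)-set $S\subset\R^d$ belongs to $\D_d$.
\end{prop}

\begin{proof}
If $d=2$, then $S\times\{0\}$ is an (s)-set in $\R^3$, and $d_S$ is a restriction of its distance function. So we may assume $d\geq3$.

Extend all $f_i$ and all $h\in H$ continuously by constants on $(-\infty,0]$ and $[r,\infty)$. The extended $f_i$ are DC. Let $H^*\supset H$ be the family of all continuous mappings on $\R$ with graphs in $\bigcup_i\graph f_i$. They are constant on both half-lines as well. Take $\vf$ from Lemma \ref{L:mix}, and let $m/2$ be a Lipschitz constant of $\vf$ on $[-r,2r]$.

\smallskip
I) \emph{Approximation.} Fix $n\in\mathbb N$ and put $\delta\coloneqq r/n$. For $j\in\Z$ and $h\in H^*$ set
\[
t_j\coloneqq j\delta,\qquad p_j(h)\coloneqq(t_j,h(t_j)),\qquad a_j(h)\coloneqq\frac{p_{j+1}(h)-p_j(h)}{\delta}.
\]
Let $\mu_j\coloneqq(\vf(t_{j+1})-2\vf(t_j)+\vf(t_{j-1}))/\delta$ for $0\leq j\leq n$, and $\mu_j\coloneqq0$ otherwise. Then $\sum_j\mu_j\leq m$. Two members of $H^*$ which agree at $t_j$ can be glued there to a member of $H^*$. Therefore
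\begin{equation}\label{turn}
|a_j(h)-a_{j-1}(\tilde h)|\leq\mu_j\quad\text{if }h,\tilde h\in H^*\text{ and }h(t_j)=\tilde h(t_j).
\end{equation}
In particular $1\leq|a_j(h)|\leq\Lambda\coloneqq1+m$. As $n$ is arbitrary, all $h\in H^*$ are $\Lambda$-Lipschitz. The set
\[
S_n\coloneqq\bigcup_{h\in H}\bigcup_{j=0}^{n-1}[p_j(h),p_{j+1}(h)]
\]
is a finite union of segments, and $d_{S_n}\to d_S$ uniformly.

Let $f_i^n$ be the piecewise affine interpolation of $f_i$ at the points $t_j$. Let $\mathcal T$ be the set of triples $(p_j(h),a_{j-1}(h),a_j(h))$ with $h\in H$ and $0<j<n$. There are at most $k^3$ triples for each $j$. For $x=(t,y)$ define
\begin{align*}
\Phi^0(x)&\coloneqq\sum_i\big(|x-p_0(f_i)|+|x-p_n(f_i)|\big),\\
\Phi^1(x)&\coloneqq\sum_i\Big(|y-f_i^n(t)|+\sum_j\mu_j\max(t-t_j,0)\Big),\\
\Phi^2(x)&\coloneqq\sum_i\sum_j\mu_j|x-p_j(f_i)|,\qquad
\Phi^3(x)\coloneqq\sum_{(q,a,b)\in\mathcal T}\psi_{q,a,b}(x).
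\end{align*}
All four functions are convex. For $\Phi^1$, write $|y-f_i^n(t)|=\sup_{|e|=1}\langle e,y-f_i^n(t)\rangle$ and use \eqref{turn}. Their sum $\Phi_n$ has a Lipschitz constant independent of $n$.

\smallskip
II) \emph{Comparison of Hessians.} We claim that, with $C$ independent of $n$,
\begin{equation}\label{compare}
D^2d_{S_n}(x)\leq C\,D^2\Phi_n(x)\quad\text{for a.e.\ $x$ with }\rho\coloneqq d_{S_n}(x)>\delta .
\end{equation}
We may assume that $d_{S_n}$ is twice differentiable at $x=(t,y)$ in the sense of Alexandrov, that $t_l<t<t_{l+1}$ for some $l$, that $y\neq f_i^n(t)$ for all $i$, and that $\langle x-q,a\rangle\langle x-q,b\rangle\neq0$ for all $(q,a,b)\in\mathcal T$. Then all the summands above are smooth near $x$. Fix $v\in\R^d$ and a point $q\in S_n$ nearest to $x$. It lies on the polygonal line of some $h\in H$.

If $q$ is an endpoint of this line, then $|\cdot-q|$ touches $d_{S_n}$ from above at $x$, so $D^2d_{S_n}(x)\leq D^2\Phi^0(x)$. Otherwise $q$ is an inner point of a segment or an inner vertex. In these two cases Lemma \ref{L:hess} gives
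\begin{equation}\label{step}
D^2d_{S_n}(x)(v)\leq\rho^{-3}|c\wedge(x-q)\wedge v|^2+D^2\Phi^3(x)(v).
\end{equation}
Here either $q\in[p_j(h),p_{j+1}(h)]$ and $c=a_j(h)$, or $q=p_j(h)$ and $c\in[a_{j-1}(h),a_j(h)]$.

Put
\[
B_j(h)\coloneqq a_j(h)\wedge(x-p_j(h))\wedge v,\qquad w_j\coloneqq|(x-p_j(h))\wedge v| .
\]
The value $B_j(h)$ does not change if $p_j(h)$ is replaced by any other point of the line through $p_j(h)$ and $p_{j+1}(h)$. Hence $c\wedge(x-q)\wedge v$ equals $B_j(h)$ in the first case and is a convex combination of $B_{j-1}(h)$ and $B_j(h)$ in the second. For the same reason, \eqref{turn} yields
\[
|B_j(h)-B_{j-1}(h)|\leq\mu_jw_j\quad\text{for all }j .
\]
Choose $i$ with $f_i(t_l)=h(t_l)$. By \eqref{turn}, both $a_l(h)$ and $a_l(f_i)$ are within $\mu_l$ of $a_{l-1}(h)$. So $|B_l(h)-B_l(f_i)|\leq2\mu_lw_l$.

Let $J\coloneqq\{j:|t_j-t|\leq2\rho\}$. The first coordinate of $q$ is within $\rho$ of $t$, and $\delta<\rho$. So we can pass from $q$ to the index $l$ using only indices in $J$, and we get
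\[
|c\wedge(x-q)\wedge v|\leq|B_l(f_i)|+3\sum_{j\in J}\mu_jw_j .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|c\wedge(x-q)\wedge v|^2\leq2|B_l(f_i)|^2+18m\sum_{j\in J}\mu_jw_j^2 .
\end{equation}
For $j\in J$ we have $|x-p_j(h)|\leq4\Lambda\rho$. Thus \eqref{hessnorm} gives
\[
\sum_{j\in J}\mu_jw_j^2\leq(4\Lambda\rho)^3D^2\Phi^2(x)(v).
\]
Near $x$ the mapping $N(t,y)\coloneqq y-f_i^n(t)$ is affine. We have $|N(x)|\leq5\Lambda\rho$ and $B_l(f_i)=a_l(f_i)\wedge(0,N(x))\wedge(0,N_0v)$. By \eqref{hessnorm} again,
\[
|B_l(f_i)|^2\leq\Lambda^2(5\Lambda\rho)^3D^2\Phi^1(x)(v).
\]
These two estimates, together with \eqref{step} and \eqref{cs}, prove \eqref{compare}.

\smallskip
III) \emph{Passage to the limit.} Off $S_n$ the function $d_{S_n}-C\Phi_n$ is locally semiconcave. By \eqref{compare} it is therefore locally concave on $\{d_{S_n}>r/n\}$. A subsequence of $\Phi_n-\Phi_n(0)$ converges locally uniformly to a convex function $\Phi$, and $d_S-C\Phi$ is locally concave on $\R^d\setminus S$. Since $\cH^1(S)<\infty$ and $d\geq3$, each line is a limit of parallel lines which miss $S$. So $d_S-C\Phi$ is concave on $\R^d$.
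\end{proof}

\section{Characterization of $\D_d$ sets with at most one-dimensional boundary}\label{S:char}

\begin{definition}
Let $M\subset\R^d$ be closed and $z\in M$. A \emph{DC gauge} for $M$ at $z$ is a DC function $f$ on an open ball $U\ni z$ such that $f=0$ on $M\cap U$ and $f\geq d_M$ on $U$.
\end{definition}

In the next three lemmas, $f$ is such a gauge. After shrinking $U$, we can write $f=g-\tilde g$ on $U$, where $g$ and $\tilde g$ are Lipschitz convex functions on $\R^d$. Put
\[
\omega_x(w)\coloneqq g'(x,w)+g'(x,-w).
\]
This is a seminorm in $w$. For $|w|=1$ it is the width of $\partial g(x)$ in the direction $w$.

\begin{lem}\label{L:open}
Let $x\in M\cap U$, and let $W$ be a linear subspace with $\omega_x(w)\leq|w|/4$ for all $w\in W$. Then there is an open ball $V$ centred at $x$, $V\subset U$, such that $P_W\colon M\cap V\to W$ is an open mapping.
\end{lem}

\begin{proof}
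Since $f$ has a minimum at $x$, we have $\tilde g'(x,-w)\leq g'(x,-w)$. By the upper semicontinuity of subdifferentials, there is a ball $V$ such that, for $x'\in V$ and $w\in W$,
\[
f'(x',w)\leq g'(x',w)+\tilde g'(x',-w)\leq\omega_x(w)+|w|/4\leq|w|/2 .
\]
Hence $d_M(x'+w)\leq|w|/2$ whenever $x'\in M\cap V$, $w\in W$ and $x'+w\in V$.

Let $x_0\in M\cap V$, and let $\xi\in W$ be close to $P_Wx_0$. Inductively put $w_j\coloneqq\xi-P_Wx_j$, and let $x_{j+1}$ be a point of $M$ nearest to $x_j+w_j$. Then $|w_{j+1}|\leq|w_j|/2$ and $|x_{j+1}-x_j|\leq3|w_j|/2$. So the sequence stays in $B(x_0,3|w_0|)\subset V$, and it converges to a point of $M$ with projection $\xi$.
\end{proof}

\begin{lem}\label{L:plane}
Let $\dim\partial M\leq1$ and $x\in\partial M\cap U$. Then each two-dimensional subspace $W$ contains a unit vector $w$ with $\omega_x(w)>1/4$.
\end{lem}

\begin{proof}
Suppose not, and take $V$ from Lemma \ref{L:open}. If $d=2$, then $x$ is an interior point of $M$, a contradiction. Let $d\geq3$. A set of dimension at most $d-2$ does not disconnect $\R^d$ (see \cite[Chapter IV]{HW}), so $M=\partial M$.

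An upper semicontinuous compact-valued mapping from a Baire space to $\R^d$ has a point of continuity \cite{Fo}. Let $x_0$ be such a point for the restriction of $\partial g$ to $M\cap V$, and let $W_0$ be the kernel of $\omega_{x_0}$. For $x',x''\in M$ and $u\coloneqq x''-x'$, convexity gives $g'(x',u)+g'(x'',-u)\leq0$. By the continuity at $x_0$, it follows that $\omega_{x_0}(u)=o(|u|)$ as $x',x''\to x_0$. Since $\omega_{x_0}$ is a norm on $W_0^\perp$, the projection $P_{W_0}$ is bilipschitz on a neighbourhood of $x_0$ in $M$.

By Lemma \ref{L:open}, $P_{W_0}$ is also open there. Thus an open neighbourhood $O\subset V$ of $x_0$ in $M$ is bilipschitz equivalent to an open subset of $W_0$. Hence $\dim W_0\leq1$, and $P_W(O)$ has zero area. But $P_W(O)$ is nonempty and open in $W$.
\end{proof}

Write $K(\eta,\rho)\coloneqq\{(t,y):0<t<\rho,\ |y|<\eta t\}$.

\begin{lem}\label{L:cone}
Let $\dim\partial M\leq1$, $z=0$ and $e_1\in\Tan(\partial M,0)$. Then there are $\eta,r>0$ and an (s)-set $S$ such that
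\[
\partial M\cap K(\eta,r)\subset S\subset M .
\]
In particular, $e_1$ is isolated among the unit vectors of $\Tan(\partial M,0)$.
\end{lem}

\begin{proof}
Since $f$ is Lipschitz and vanishes on $M$, we have $f'(0,e_1)=0$, that is, $g'(0,e_1)=\tilde g'(0,e_1)$. By \eqref{rock} there is a cone $K=K(\eta,\rho)\subset U$ such that
\begin{equation}\label{flat}
\omega_x(e_1)\leq1/8\quad\text{and}\quad|f'(x,\pm e_1)|\leq1/8,\qquad x\in K .
\end{equation}

Let $x=(t,y)\in\partial M\cap K$, and let $w\perp e_1$ be a unit vector. Lemma \ref{L:plane}, applied to the span of $e_1$ and $w$, together with \eqref{flat}, gives $\omega_x(w)>1/8$. So all widths of the subdifferential of $g(t,\cdot)$ at $y$ exceed $1/8$. By John's ellipsoid theorem, this subdifferential contains a ball of radius $2\ep$, where $\ep\coloneqq1/(32d)$. As $g$ is Lipschitz, it contains $B(q,\ep)$ for some $q$ from a finite set $Q\subset\R^{d-1}$ which does not depend on $x$.

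For $q\in\R^{d-1}$ consider the convex function
\[
m_q(t)\coloneqq\min_{|y'|\leq\eta\rho}\big(g(t,y')-\langle q,y'\rangle\big),\qquad t\in\R .
\]
For the $q$ just chosen, $y$ is a minimizer both for $q$ and for each $q+\ep e_j$. Therefore $\ep y_j=m_q(t)-m_{q+\ep e_j}(t)$ for $j=1,\dots,d-1$. So $\partial M\cap K$ is covered by the graphs of finitely many DC mappings $\R\to\R^{d-1}$.

We now decrease $\eta$ and $\rho$, and discard those graphs which miss $K$. By Lemma \ref{L:dc}(iv), we can arrange that the remaining mappings $f_1,\dots,f_k$ satisfy $f_i(0)=(f_i)'_+(0)=0$ and are $\min(\eta/2,1/8)$-Lipschitz on $[0,\rho]$. Here $k\geq1$, because $e_1\in\Tan(\partial M,0)$. Put
\[
r\coloneqq\rho/2,\qquad\Sigma\coloneqq M\cap\bigcup_i\graph(f_i|_{[0,\rho]}),\qquad S\coloneqq\Sigma\cap\{t\leq r\}.
\]
The required inclusions hold, and $S\neq\{0\}$. It remains to find, for each $x_0\in S\setminus\{0\}$, a continuous $h$ on $[0,r]$ with $x_0\in\graph h\subset S$.

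Fix a small $\tau>0$. If $s>0$ is small enough, then $B(x,2s)\subset K$ for each $x=(t,f_i(t))\in\Sigma$ with $\tau\leq t\leq r$. We claim that each of the two balls $B(x\pm se_1,s/8)$ meets $\Sigma$. Such a ball meets $M$, by \eqref{flat} and $d_M\leq f$. It also contains the point $(t\pm s,f_i(t\pm s))$. If this point lies in $M$, it lies in $\Sigma$. If not, the ball meets $\partial M\cap K\subset\Sigma$. This proves the claim.

Start at $x_0$ and make such steps in both directions until the first coordinate leaves $[\tau,r]$. We obtain a polygonal line through $x_0$ with vertices in $\Sigma$ and sides shorter than $2s$. It is the graph of a $(1/7)$-Lipschitz mapping on an interval containing $[\tau,r]$. Letting $s\to0$ and then $\tau\to0$, we get $h$ from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{thm}\label{T:char}
Let $d\geq2$, and let $M\subset\R^d$ be a closed set with $\dim\partial M\leq1$. The following are equivalent.
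\begin{enumerate}
\item $M\in\D_d$.
\item $M$ has a DC gauge at each point of $\partial M$.
\item For each $z\in\partial M$ which is not isolated in $M$, there are $\rho>0$, (s)-sets $S_1,\dots,S_m$ and rotations $\gamma_1,\dots,\gamma_m$ such that
\[
\partial M\cap U(z,\rho)\subset\bigcup_{i=1}^m(z+\gamma_i(S_i))\subset M .
\]
\end{enumerate}
In (iii) the vectors $\gamma_i(e_1)$ can be required to be pairwise different.
\end{thm}

\begin{proof}
If (i) holds, then $d_M$ is a gauge, so (ii) holds.

Assume (ii), and let $z$ be as in (iii). Punctured balls are connected, so $z$ is not isolated in $\partial M$. The unit vectors of $\Tan(\partial M,z)$ thus form a nonempty compact set. By Lemma \ref{L:cone}, it consists of isolated points, say $v_1,\dots,v_m$. Choose rotations with $\gamma_i(e_1)=v_i$, and apply Lemma \ref{L:cone} to each $\gamma_i^{-1}(M-z)$. The resulting cones, moved back to $z$, cover all points of $\partial M\setminus\{z\}$ near $z$. This gives (iii).

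Assume (iii). Near an isolated point of $M$ the function $d_M$ is convex. For any other $z\in\partial M$, let $A$ be the union in (iii). Then $A\in\D_d$ by Proposition \ref{P:sset}. If $x\in U(z,\rho/2)\setminus M$, then the points of $M$ nearest to $x$ lie in $\partial M\cap U(z,\rho)\subset A$, so $d_M(x)=d_A(x)$. Thus $d_M$ is DC on $U(z,\rho/2)$ by Lemma \ref{L:dc}(iii), applied to $0$ and $d_A$.
\end{proof}

\begin{cor}\label{C:curves}
\begin{enumerate}
\item The graph of each DC mapping $h\colon\R\to\R^{d-1}$ belongs to $\D_d$.
\item Let $F\colon G\to G^*$ be a locally bilipschitz, locally DC bijection between open subsets of $\R^d$. If $M\subset G$ belongs to $\D_d$, $\dim\partial M\leq1$ and $F(M)$ is closed, then $F(M)\in\D_d$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), $|y-h(t)|$ is a DC gauge. In (ii), $\partial F(M)=F(\partial M)$, and near each point of this set a multiple of $d_M\circ F^{-1}$ is a DC gauge.
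\end{proof}

\section{A DC surface outside $\D_3$}\label{S:counter}

We construct a surface which touches a circular cylinder from outside at the points of a fine, slightly skew lattice. This costs very little in terms of a DC decomposition. But the lattice projects onto a much finer grid on the axis of the cylinder, and the distance function has a corner between any two consecutive points of this grid.

Fix $\chi\in C^\infty(\R)$ with $0\leq\chi\leq1$, $\chi=1$ on $[-1,1]$, and support in $[-2,2]$.

\begin{lem}\label{L:block}
There is a constant $C_0\geq1$ with the following property. For each $L\geq4$ and $0<w\leq1/4$ there are $b\in C^\infty(\R^2)$ and $0<\lambda<w$ such that:
\begin{enumerate}
\item the support of $b$ lies in $[-2L,2L]\times[-2w,2w]$;
\item $|b|\leq C_0w^2$, $|\nabla b|\leq C_0w$ and $\|D^2b\|\leq C_0$;
\item $D^2b(y)(\xi)\leq C_0(\xi_2^2+w^2|\xi|^2)$ for all $y,\xi\in\R^2$;
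\item $y_2^2+(1-b(y))^2\geq1+\dist(y_1,\lambda\Z)^2$ whenever $|y_1|\leq L$;
\item for each $y_1\in\lambda\Z\cap[-L,L]$ there is $y_2\in[0,w]$ with $y_2^2+(1-b(y))^2=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Below, $C$ denotes absolute constants. Put $\ep\coloneqq w^2/3$, choose an integer $N\geq1/\ep$, and set $s\coloneqq w/N$ and $\lambda\coloneqq s/N$. The function $\sigma(\tau)\coloneqq\sqrt{\sin^2\pi\tau+\ep^2}-\ep$ satisfies
\[
0\leq\sigma\leq1,\qquad|\sigma'|\leq\pi,\qquad-\pi^2\leq\sigma''\leq\pi^2/\ep .
\]
Define
\[
P(y)\coloneqq w^2s^2\big(\sigma(\tau_1)+\sigma(\tau_2)\big),\quad\text{where}\quad\tau_1=\frac{y_1-y_2/N}{s},\quad\tau_2=\frac{y_2}{s}.
\]
Then
\begin{equation}\label{Pbounds}
0\leq P\leq2w^2s^2,\qquad|\nabla P|\leq Cw^2s,\qquad-Cw^2I\leq D^2P\leq CI .
\end{equation}

Let $\Delta\coloneqq\dist(y_1,\lambda\Z)$. Since $y_1=s\tau_1+\lambda\tau_2$ and $s\Z\subset\lambda\Z$, some $\tau_i$ has distance at least $\Delta/(2s)$ from $\Z$. For this $i$ we have $|\sin\pi\tau_i|\geq\Delta/s$. As $\Delta/s\leq\ep$, we get $\sigma(\tau_i)\geq(\Delta/s)^2/(3\ep)$. Therefore
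\begin{equation}\label{Plower}
P(y)\geq\Delta^2 .
\end{equation}
On the other hand, let $y_1=(iN+j)\lambda$ with $i,j\in\Z$ and $0\leq j<N$. For $y_2\coloneqq js\in[0,w]$ we have $\tau_1=i$ and $\tau_2=j$, so $P(y)=0$.

Put $c(\tau)\coloneqq1-\sqrt{1-\tau^2}$ and $\kappa(y)\coloneqq\chi(y_1/L)\chi(y_2/w)$. Define
\[
b(y)\coloneqq\kappa(y)\big(c(y_2)-P(y)\big)\ \text{ if }|y_2|\leq2w,\qquad b(y)\coloneqq0\ \text{ otherwise}.
\]
Then (i) and (v) hold. The derivatives $\partial_{11}$, $\partial_{12}$, $\partial_{22}$ of $\kappa(y)c(y_2)$ are bounded by $Cw^2$, $Cw$, $C$, respectively. By \eqref{Pbounds}, $|\nabla\kappa||\nabla P|+\|D^2\kappa\|P\leq Cw^2$, and so $-CI\leq D^2(-\kappa P)\leq Cw^2I$. This gives (iii) and the last bound in (ii). The other two bounds are immediate.

Assertion (iv) is clear if $|y_2|>2w$. Let $|y_2|\leq2w$ and $|y_1|\leq L$. Then $c(y_2)-b=(1-\kappa)c(y_2)+\kappa P$. If $\kappa<1$, then $|y_2|>w$ and $c(y_2)\geq w^2/2\geq\Delta^2$. So \eqref{Plower} gives $c(y_2)-b\geq\Delta^2$ in all cases. This means that $1-b\geq\sqrt{1-y_2^2}+\Delta^2$. Squaring and using $\sqrt{1-y_2^2}\geq1/2$, we obtain (iv).
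\end{proof}

Call sequences $(L_n)$, $(w_n)$, $(R_n)$ \emph{admissible} if
\[
L_n\geq4,\qquad0<w_n\leq\frac{2^{-n}}{C_0L_n},\qquad0<R_{n+1}\leq\frac{R_n}{8},\qquad L_nR_n\to0 .
\]

\begin{lem}\label{L:sum}
Let the sequences be admissible, $m\geq2$ and $C>0$. Suppose that $v_n\in C^\infty(\R^m)$ is supported in $\{|x|\leq3L_n,\ |x_2|\leq2w_n\}$, that $|v_n|\leq C$, and that $D^2v_n(x)(\xi)\geq-C(\xi_2^2+w_n|\xi|^2)$ for all $x,\xi$. Then the function $\sum_nR_nv_n(x/R_n-4e_2)$ is DC on $\R^m$.
\end{lem}

\begin{proof}
Let $\theta_a(\tau)$ equal $\tau^2/2$ for $|\tau|\leq a$ and $a|\tau|-a^2/2$ otherwise. The function
\[
\Theta_n(x)\coloneqq C\theta_{2w_n}(x_2)+Cw_n\theta_{3L_n}(|x|)
\]
is convex and Lipschitz with constant $5Cw_nL_n\leq5C2^{-n}$. Moreover, $v_n+\Theta_n$ is convex. The series $\sum_nR_n(\Theta_n(x/R_n-4e_2)-\Theta_n(-4e_2))$ therefore converges to a convex function, and adding it to the given function yields a convex function.
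\end{proof}

For admissible sequences, let $b_n$ and $\lambda_n$ correspond to $L_n$ and $w_n$ by Lemma \ref{L:block}. They do not depend on $(R_n)$. Define
\begin{gather}
g(y)\coloneqq\sum_nR_nb_n(y/R_n-4e_2),\qquad y\in\R^2,\label{defg}\\
N_g\coloneqq\{x\in\R^3:x_3\leq g(x_1,x_2)\},\qquad M_g\coloneqq N_g\cup\{x\in\R^3:x_3\geq x_2\}.\label{defM}
\end{gather}
The strips $\{|y_2-4R_n|\leq2R_n\}$ are pairwise disjoint, and the $n$-th of them contains the support of the $n$-th term of \eqref{defg}. These supports shrink to the origin, and the series of gradients converges uniformly. So $g$ is a $C^1$ function with compact support which is $C^\infty$ off the origin. By Lemma \ref{L:sum}, applied to $v_n=-b_n$, the function $g$ is DC.

Put $a_n(t)\coloneqq R_n(t,4,1)$. Let $I_n$ be the set of $j\in\Z$ with $[j\lambda_n,(j+1)\lambda_n]\subset[2-L_n,L_n-2]$. It has at least $L_n/(2\lambda_n)$ elements. For a function $u$ set
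\[
J_n(u)\coloneqq\frac1{\lambda_nR_n}\sum_{j\in I_n}\Big(u\big(a_n((j+\tfrac12)\lambda_n)\big)-\frac{u(a_n(j\lambda_n))+u(a_n((j+1)\lambda_n))}{2}\Big).
\]

\begin{lem}\label{L:test}
\begin{enumerate}
\item If $u$ is DC near $0\in\R^3$, then $\limsup_n|J_n(u)|<\infty$.
\item Let $A$ be closed, $\graph g\subset A\subset M_g$ and $|t|\leq L_n-2$. Then $d_A(a_n(t))=R_n$ if $t\in\lambda_n\Z$, and $d_A(a_n(t))\geq R_n(1+\lambda_n^2/20)$ if $t\in\lambda_n(\Z+\frac12)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The points used in $J_n$ lie on segments shrinking to $0$. If $u$ is convex and $\Lambda$-Lipschitz on such a segment, then its slopes are monotone, and so $|J_n(u)|\leq\Lambda/2$.

(ii) Take $R_n$ as the unit of length. The point $(t,4,1)$ lies outside $N_g$, and its distance from $\{x_3\geq x_2\}$ exceeds $2$. Its distance from $(y,g(y))$ also exceeds $2$ if $|y_1|>L_n$ or $|y_2-4|>2$. For all other $y$, Lemma \ref{L:block}(iv) shows that the squared distance is at least
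\[
(t-y_1)^2+1+\dist(y_1,\lambda_n\Z)^2\geq1+\tfrac12\dist(t,\lambda_n\Z)^2 .
\]
Since $1+\lambda_n^2/8\geq(1+\lambda_n^2/20)^2$, both lower bounds follow. The upper bound for $t\in\lambda_n\Z$ follows from Lemma \ref{L:block}(v).
\end{proof}

\begin{thm}\label{T:counter}
Let $\omega\colon(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(\tau)/\tau\to\infty$ as $\tau\to0$. Then there is a compactly supported DC function $g\in C^1(\R^2)\cap C^\infty(\R^2\setminus\{0\})$ such that:
\begin{enumerate}
\item $|\nabla g(y)-\nabla g(y')|\leq\omega(|y-y'|)$ for $y\neq y'$;
\item if $A$ is the graph or the closed subgraph of $g$ and $0<p<2$, then $(d_A)^p$ is not DC on any neighbourhood of $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $R_n\coloneqq8^{-n}$ and $L_n\coloneqq8^n/n$. Choose $w_n$ so small that the sequences are admissible and $\omega(\tau)\geq2^nC_0\tau/R_n$ for $\tau\leq2w_nR_n$. Let $g$ be given by \eqref{defg}. By Lemma \ref{L:block}(ii), the gradients of the $n$-th term at $y$ and $y'$ differ by at most
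\[
(C_0/R_n)\min(|y-y'|,2w_nR_n)\leq2^{-n}\omega(|y-y'|).
\]
This proves (i). By Lemma \ref{L:test}(ii), there is $c_p>0$ such that
\[
J_n\big((d_A)^p\big)\geq\frac1{\lambda_nR_n}\cdot\frac{L_n}{2\lambda_n}\cdot c_pR_n^p\lambda_n^2=\frac{c_p}{2n}\,8^{(2-p)n}\to\infty .
\]
So (ii) follows from Lemma \ref{L:test}(i).
\end{proof}

The theorem is sharp in both respects. The function $(d_A)^2$ is always DC, and the graph of a function with Lipschitz gradient has positive reach, so it lies in $\D_3$.

\begin{cor}\label{C:range}
Let $1\leq k\leq d-1$. The graphs of all DC mappings $\R^k\to\R^{d-k}$ belong to $\D_d$ if and only if $k=1$. For each $k\geq2$ there is a WDC set of dimension $k$ in $\R^d$ which has a DC gauge at each point and does not belong to $\D_d$.
\end{cor}

\begin{proof}
The case $k=1$ is Corollary \ref{C:curves}(i). For $k\geq2$, take $g$ from Theorem \ref{T:counter} and the set $(\graph g)\times\R^{k-2}\times\{0\}\subset\R^d$. Its distance function restricts to $d_{\graph g}$ on $\R^3\times\{0\}$, so it is not DC. Up to the order of coordinates, this set is the graph of a $C^1$ DC mapping $h\colon\R^k\to\R^{d-k}$. The nonnegative DC function $(y,z)\mapsto|z-h(y)|$ is a gauge. It vanishes exactly on the graph, and elsewhere its gradient has norm at least $1$. So the graph is a WDC set (see \cite[Section 2]{PRZ} for the definition).
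\end{proof}

\section{Images of $\D_d$ sets}\label{S:images}

We say that a homeomorphism $F\colon G\to G^*$ between open subsets of $\R^d$ \emph{preserves} $\D_d$ if $F(M)\in\D_d$ for each compact $M\in\D_d$ with $M\subset G$. Similarities, restrictions and compositions of such mappings preserve $\D_d$.

The half-space in \eqref{defM} was added for the sake of the next lemma. After a vertical compression, it hides the focal points of the cylinders. Put $T_\alpha(x)\coloneqq(x_1,x_2,\alpha x_3)$ and $\alpha_0\coloneqq1/(40C_0)$.

\begin{lem}\label{L:squeeze}
For all admissible sequences and all $0<\alpha\leq\alpha_0$ we have $T_\alpha(M_g)\in\D_3$.
\end{lem}

\begin{proof}
I) Fix $n$ and write $w=w_n$. Let $u_n$ be the signed distance from the graph of $\alpha b_n$, positive above the graph, and let $\nu$ be the upper unit normal. Since $\|D^2(\alpha b_n)\|\leq1/20$, the graph has reach at least $20$ by \cite[Theorem 4.18]{Fe}. Thus $u_n$ is smooth on $\{|u_n|<20\}$. For $p$ in the graph, $|r|<20$ and $x=p+r\nu(p)$, we have
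\[
u_n(x)=r,\qquad\nabla u_n(x)=\nu(p),\qquad D^2u_n(x)(\xi)=-\langle W(I-rW)^{-1}\hat\xi,\hat\xi\rangle
\]
(cf.\ \cite[Section 14.6]{GT}). Here $\hat\xi$ is the projection of $\xi$ to the tangent plane at $p$. The operator $W$ on this plane is given by
\[
\langle W\zeta,\zeta\rangle=\frac{D^2(\alpha b_n)(\zeta_1,\zeta_2)}{\sqrt{1+|\nabla(\alpha b_n)|^2}} .
\]

On the slab $\{|x_3|\leq1\}$ we have $|u_n-x_3|\leq w^2$, $|\nabla u_n-e_3|\leq w$ and $|r|\leq2$. Define a symmetric operator $W_1$ on the tangent plane by $\langle W_1\zeta,\zeta\rangle=(\zeta_2^2+w^2|\zeta|^2)/20$. By Lemma \ref{L:block}(iii), $W_2\coloneqq W_1-W\geq0$. Moreover, $\|W\|\leq1/20$, $\|W_1\|\leq1/10$ and $\|W_2\|\leq1/5$. Hence
\[
W(I-rW)^{-1}\leq W+\tfrac52W^2\leq W_1-W_2+5W_1^2+5W_2^2\leq\tfrac32W_1 .
\]
Since $|\hat\xi_2-\xi_2|\leq w|\xi|$, we get $D^2u_n(x)(\xi)\geq-(\xi_2^2+w^2|\xi|^2)$ on the slab.

Put $v_n(x)\coloneqq\chi(2x_3)(u_n(x)-x_3)$. The normals are vertical outside the support of $b_n$. So $v_n(x)=0$ unless $(x_1,x_2)$ lies in $Q_n\coloneqq[-2L_n,2L_n]\times[-2w_n,2w_n]$. The estimates above show that the functions $v_n$ satisfy the assumptions of Lemma \ref{L:sum}. Therefore
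\[
V(x)\coloneqq x_3+\sum_nR_nv_n(x/R_n-4e_2)
\]
is DC on $\R^3$.

\smallskip
II) We have $T_\alpha(M_g)=N\cup B$, where $N\coloneqq\{x_3\leq\alpha g(x_1,x_2)\}$ and $B\coloneqq\{x_3\geq\alpha x_2\}$. We claim that $d_N(x)=V(x)$ for $x\notin N\cup B$. Let $r\coloneqq d_N(x)$, and let $p\in N$ be nearest to $x$. Since $g$ is $C^1$, we have $x=p+r\nu$, where $\nu$ is the upper unit normal to the graph of $\alpha g$ at $p$.

Suppose first that $(p_1,p_2)$ lies in none of the rectangles $R_n(Q_n+4e_2)$. Then $p_3=0$ and $\nu=e_3$, so $V(x)=x_3=r$.

Now suppose that it lies in the $n$-th rectangle, and take $R_n$ as the unit of length. Then $|p_2-4|\leq1/2$, $|p_3|\leq\alpha$ and $\nu_3\geq0.7$. As $x\notin B$,
\[
0.7r-\alpha\leq x_3<\alpha x_2\leq\alpha(5+r),
\]
and so $r<1/4$. Thus $|x_3|\leq1/2$ and $|x_2-4|<1$. Only the $n$-th term of the series can be nonzero at $x$, and $\chi(2x_3)=1$. Near $(p_1,p_2)$ the function $g$ equals its $n$-th term. Hence $V(x)=u_n(x-4e_2)=r$, and the claim is proved.

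So at each point $d_{N\cup B}$ agrees with one of the DC functions $0$, $V$, $d_B$. Lemma \ref{L:dc}(iii) finishes the proof.
\end{proof}

\begin{lem}\label{L:conformal}
Let $d\geq3$, and let $F$ preserve $\D_d$. If $F$ has an invertible derivative at a point, then this derivative is a multiple of an orthogonal mapping.
\end{lem}

\begin{proof}
Suppose not. Composing with isometries, we may assume that the point is $0$, that $F(0)=0$, and that $F'(0)$ is diagonal. We may also assume that its entries $\sigma_i$ are positive, not all equal, and that $\sigma_3$ is the largest one.

Conjugate $F$ by the $d-1$ cyclic permutations of the coordinates other than $x_3$, and compose the results. The derivative at $0$ of the new mapping is diagonal. Its third entry is $\sigma_3^{d-1}$, and all others equal $\prod_{i\neq3}\sigma_i<\sigma_3^{d-1}$. Iterating and composing with a homothety, we get a homeomorphism $\tilde F$ of a neighbourhood of $0$ which preserves $\D_d$ and satisfies
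\[
\tilde F(0)=0,\qquad\tilde F'(0)=T^{-1},\quad\text{where }T\coloneqq T_\alpha\times\mathrm{id}_{\R^{d-3}}\text{ and }\alpha\leq\alpha_0 .
\]

The homeomorphism $\Phi\coloneqq\tilde F\circ T$ is defined near some cube $Q=[-\rho,\rho]^d$. Both $\Phi(x)$ and $\Phi^{-1}(x)$ are of the form $x+o(|x|)$. If $A\subset Q$ is compact and contains $0$, then the points of $A$ and of $\Phi(A)$ nearest to $x$ lie in $B(0,2|x|)$. Consequently
\begin{equation}\label{close}
|d_{\Phi(A)}(x)-d_A(x)|=o(|x|)\quad\text{as }x\to0,\ \text{uniformly in such }A .
\end{equation}

Put $L_n\coloneqq n+3$ and $w_n\coloneqq2^{-n}/(C_0L_n)$. This determines $b_n$ and $\lambda_n$. Only now choose the numbers $R_n$, so small that:
\begin{itemize}
\item the sequences are admissible;
\item outside $U(0,\rho/2)$, the set $M_g$ agrees with $\{x_3\leq0\}\cup\{x_3\geq x_2\}$;
\item the left side of \eqref{close} is at most $R_n\lambda_n^2/80$ for $|x|\leq(L_n+5)R_n$.
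\end{itemize}
Let $A\coloneqq(M_g\times\R^{d-3})\cap Q$. The set $T_\alpha(M_g\cap[-\rho,\rho]^3)$ agrees locally either with $T_\alpha(M_g)$ or with a union of two convex sets. By Lemma \ref{L:squeeze} it lies in $\D_3$, and so $T(A)\in\D_d$. Hence $\Phi(A)=\tilde F(T(A))\in\D_d$.

Thus the restriction $u$ of $d_{\Phi(A)}$ to $\R^3\times\{0\}$ is DC. Near $0$, the restriction of $d_A$ to the same subspace is $d_{M_g}$. By Lemma \ref{L:test}(ii) and the choice of $R_n$, for large $n$ we get
\[
J_n(u)\geq\frac1{\lambda_nR_n}\cdot\frac{L_n}{2\lambda_n}\cdot R_n\lambda_n^2\Big(\frac1{20}-\frac2{80}\Big)=\frac{L_n}{80}.
\]
This contradicts Lemma \ref{L:test}(i).
\end{proof}

To apply Lemma \ref{L:conformal} to an arbitrary homeomorphism, we need some regularity. It comes from Theorem \ref{T:char}.

\begin{lem}\label{L:ring}
Let $d\geq2$, let $F\colon G\to G^*$ preserve $\D_d$, and let $x\in G$. Then there is $C\in\mathbb N$ with $U(x,2/C)\subset G$ such that
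\begin{equation}\label{ring}
|F(y)-F(x)|\leq|F(z)-F(x)|\quad\text{whenever }C|y-x|\leq|z-x|\leq1/C .
\end{equation}
\end{lem}

\begin{proof}
Assume $x=F(x)=0$. We first find $\eta>0$ such that $|F(y)|<|F(z)|$ whenever $0<|y|<|z|<\eta$ and the angle between $y$ and $z-y$ is less than $\eta$.

If there is no such $\eta$, we get pairs $(y_j,z_j)$ with $|F(y_j)|\geq|F(z_j)|$, for which $z_j$ and the angles tend to $0$. Pass to a subsequence and rotate. We can then assume that both $y_j$ and $z_j-y_j$ make an angle at most $2^{-j-3}$ with $e_1$, and that $|z_{j+1}|\leq2^{-j-3}|y_j|$. We can also assume that the arc
\[
\Gamma\coloneqq\{0\}\cup\bigcup_j\big([y_j,z_j]\cup[z_{j+1},y_j]\big)
\]
lies in $G$. This arc is the graph of a piecewise affine mapping with summable slopes. So it is an (s)-set by Lemma \ref{L:dc}(v), and $\Gamma\in\D_d$.

Hence $F(\Gamma)\in\D_d$ is an arc with endpoint $0$. By Theorem \ref{T:char} and Lemma \ref{L:dc}(iii), it contains a rotated graph of a DCR mapping $h$ on some $[0,r]$ with $h(0)=h'_+(0)=0$. This graph must be an initial subarc of $F(\Gamma)$. By Lemma \ref{L:dc}(iv), $|(t,h(t))|$ is strictly increasing for small $t$. So $|F(y_j)|<|F(z_j)|$ for large $j$, a contradiction.

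Now let $m$ be large and $0<2^m|y|\leq|z|<\eta$. Choose points $y=y_0,y_1,\dots,y_m=z$ such that $|y_{i+1}|\geq2|y_i|$ and the angle between $y_i$ and $y_{i+1}$ is at most $\pi/m$. The angle between $y_i$ and $y_{i+1}-y_i$ is acute, and its sine is at most $2\pi/m$. So it is less than $\eta$, and $|F(y)|<|F(z)|$.
\end{proof}

We use Liouville's theorem in the form due to Gehring \cite{Ge} and Reshetnyak \cite{Re} (see \cite[Chapter 5]{IM}). It says that a homeomorphism of class $W^{1,d}_{\rm loc}$ between domains of $\R^d$, $d\geq3$, with $\|F'\|^d=|\det F'|$ a.e., is the restriction of a M\"obius transformation.

\begin{thm}\label{T:rigid}
Let $d\geq3$, and let $F\colon G\to G^*$ be a homeomorphism between connected open subsets of $\R^d$. The following are equivalent.
\begin{enumerate}
\item $F(M)\in\D_d$ whenever $M\in\D_d$, $M\subset G$ and $F(M)$ is closed.
\item $F$ preserves $\D_d$.
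\item $F$ is the restriction of a M\"obius transformation.
\end{enumerate}
In particular, the homeomorphisms of $\R^d$ which preserve $\D_d$ are exactly the similarities.
\end{thm}

\begin{proof}
Clearly (i) implies (ii).

\smallskip
Assume (ii). Let $E_C$ be the set of points $x$ at which the conclusion of Lemma \ref{L:ring} holds with the constant $C$. These sets are closed and they cover $G$. Let $x\in E_C$ and $r\leq C^{-2}$. By \eqref{ring}, $F(B(x,Cr))$ contains the open ball with centre $F(x)$ and radius $\max_{B(x,r)}|F-F(x)|$. Hence
\begin{equation}\label{volume}
\big(\diam F(B(x,r))\big)^d\leq c_d\,\cL^d\big(F(B(x,Cr))\big).
\end{equation}

The locally finite measure $A\mapsto\cL^d(F(A))$ has a finite density almost everywhere. By \eqref{volume} and Stepanov's theorem, $F$ is differentiable almost everywhere. At a point of differentiability, \eqref{ring} shows that $F'(x)$ is either zero or invertible. So Lemma \ref{L:conformal} gives $\|F'\|^d=|\det F'|$ a.e. The right side is the density of the above measure, and so it is locally integrable. By Liouville's theorem, it remains to show that $F$ is absolutely continuous on almost all lines parallel to a coordinate axis, say the first one.

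Let $I\times Y\subset\R\times\R^{d-1}$ be a closed cube in the interior of a closed cube $I'\times Y'\subset G$. Put $\mu(A)\coloneqq\cL^d(F(I'\times A))$ for Borel sets $A\subset Y'$. For almost every $a\in Y$ we have $\mu(B(a,r))=O(r^{d-1})$ as $r\to0$, and $F(\cdot,a)$ is differentiable a.e.\ on $I$ with an integrable derivative. Fix such an $a$, a number $C$, and a component $F_j$ of $F$.

Let $K\subset(I\times\{a\})\cap E_C$ be compact, and let $x_1,\dots,x_N$ be a maximal $r$-separated subset of $K$. Then $\limsup_{r\to0}Nr\leq\cH^1(K)$, and no point lies in more than $2C+1$ of the balls $B(x_i,Cr)$. For small $r$, \eqref{volume} and H\"older's inequality give
\[
\cL^1(F_j(K))\leq\sum_i\diam F(B(x_i,r))\leq c\,N^{1-1/d}\mu(B(a,Cr))^{1/d}\leq c'(Nr)^{1-1/d},
\]
where $c$ and $c'$ do not depend on $K$ and $r$. So $\cL^1(F_j(K))\leq c'\cH^1(K)^{1-1/d}$. This inequality extends to $\sigma$-compact sets, in particular to relatively open subsets of $(I\times\{a\})\cap E_C$. As $C$ is arbitrary, $F_j(\cdot,a)$ maps null subsets of $I$ to null sets. A continuous function with this property and with an integrable a.e.\ derivative is absolutely continuous (see \cite[Chapter IX, \S7]{Sa}). Thus (iii) holds.

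\smallskip
Assume (iii). To prove (i), it suffices to treat the inversion $F(x)=x/|x|^2$ with $0\notin G$. Let $z\in M$, and for $x$ near $z$ put
\[
\Psi(x)\coloneqq\frac{x}{|x|^2-d_M(x)^2},\qquad r(x)\coloneqq\frac{d_M(x)}{|x|^2-d_M(x)^2}.
\]
The inversion maps $B(x,d_M(x))\subset G$ onto $B(\Psi(x),r(x))$. The first ball meets $M$, but its interior does not. Therefore $d_{F(M)}(\Psi(x))=r(x)$.

Both $\Psi$ and $r$ are DC near $z$. The Lipschitz constant of $d_M^2$ on $U(z,\rho)$ is at most $2\rho$, so the Lipschitz constant of $\Psi-F$ on $U(z,\rho)$ tends to $0$ with $\rho$. Hence $\Psi$ is a bilipschitz bijection of a neighbourhood of $z$ onto a neighbourhood of $F(z)$. By Lemma \ref{L:dc}(ii), $d_{F(M)}=r\circ\Psi^{-1}$ is DC near $F(z)$. So $F(M)\in\D_d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} P.~Cannarsa, C.~Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

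\bibitem{Fe} H.~Federer, Curvature measures, Trans. Amer. Math. Soc. 93 (1959), 418--491.

\bibitem{Fo} M.~K.~Fort, Jr., Points of continuity of semi-continuous functions, Publ. Math. Debrecen 2 (1951), 100--102.

\bibitem{FPR} J.~H.~G.~Fu, D.~Pokorn\'y, J.~Rataj, Kinematic formulas for sets defined by differences of convex functions, Adv. Math. 311 (2017), 796--832.

\bibitem{Ge} F.~W.~Gehring, Rings and quasiconformal mappings in space, Trans. Amer. Math. Soc. 103 (1962), 353--393.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Ha} P.~Hartman, On functions representable as a difference of convex functions, Pacific J. Math. 9 (1959), 707--713.

\bibitem{HW} W.~Hurewicz, H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{IM} T.~Iwaniec, G.~Martin, \emph{Geometric Function Theory and Non-linear Analysis}, Oxford University Press, 2001.

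\bibitem{PR} D.~Pokorn\'y, J.~Rataj, Normal cycles and curvature measures of sets with d.c.\ boundary, Adv. Math. 248 (2013), 963--985.

\bibitem{PRZ} D.~Pokorn\'y, J.~Rataj, L.~Zaj\'i\v cek, On the structure of WDC sets, Math. Nachr. 292 (2019), 1595--1626; arXiv:1703.09520.

\bibitem{PZ1} D.~Pokorn\'y, L.~Zaj\'i\v cek, On sets in $\R^d$ with DC distance function, J. Math. Anal. Appl. 482 (2020), 123536; arXiv:1904.12223.

\bibitem{PZ2} D.~Pokorn\'y, L.~Zaj\'i\v cek, Remarks on WDC sets, Comment. Math. Univ. Carolin. 62 (2021), 81--94.

\bibitem{PZ3} D.~Pokorn\'y, L.~Zaj\'i\v cek, A characterization of sets in $\R^2$ with DC distance function, Czechoslovak Math. J. 72 (2022), 1--38. Statements are numbered as in arXiv:2006.04303.

\bibitem{Re} Yu.~G.~Reshetnyak, Liouville's theorem on conformal mappings for minimal regularity assumptions, Siberian Math. J. 8 (1967), 631--634.

\bibitem{Ro} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

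\bibitem{Sa} S.~Saks, \emph{Theory of the Integral}, 2nd ed., Dover, New York, 1964.

\bibitem{Va} J.~V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, Berlin, 1971.

\bibitem{VZ} L.~Vesel\'y, L.~Zaj\'i\v cek, Delta-convex mappings between Banach spaces and applications, Dissertationes Math. 289 (1989).

\bibitem{Za} L.~Zaj\'i\v cek, On the differentiation of convex functions in finite and infinite dimensional spaces, Czechoslovak Math. J. 29 (1979), 340--348.

\end{thebibliography}

\end{document}
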